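\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\Gamma}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hGG}{\widehat{\Gamma}}
\newcommand{\hphi}{\widehat{\phi}}

\title[Isolated circular orders via positive cones]
{Isolated circular orders on free products of cyclic groups via positive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Jibiki and Maruyama: apart from finite groups and $\ZZ_2 \ast \ZZ_2$, every free product $G = F_{2n} \ast \ZZ_{m_1} \ast \cdots \ast \ZZ_{m_k}$ has infinitely many isolated circular orders that are pairwise inequivalent under automorphisms.
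  All of them come from one finitely generated positive cone in a central $\ZZ$-extension of $G$.
  We also recover their theorem on isolated left orders of this extension, with the stronger conclusion that the positive cones are finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The left invariant circular orders on a group $\GG$ form a compact space $CO(\GG)$.
An order is an isolated point of this space when it is determined by finitely many of its values.
Mann and Rivas \cite{MR} related isolated orders to the rigidity of actions on the circle, and found infinitely many of them on each free group $F_{2n}$ with $n \geq 1$.
There are none on free groups of odd rank, by work of Malicet, Mann, Rivas and Triestino \cite{MMRT}.
Matsumoto \cite{Mat} found infinitely many on $\ZZ_2 \ast \ZZ_3$, pairwise inequivalent under automorphisms, and Jibiki and Maruyama \cite{JM} extended this as follows.

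\begin{theorem}[{\cite[Theorem 1.1]{JM}}]\label{thm:main}
  Let $n, k \geq 0$ and $m_1, \ldots, m_k \geq 2$ be integers, and suppose that $G = F_{2n} \ast \ZZ_{m_1} \ast \cdots \ast \ZZ_{m_k}$ is neither finite nor isomorphic to $\ZZ_2 \ast \ZZ_2$.
  Then $G$ has an infinite sequence of isolated circular orders, none of which is an automorphic image of another.
\end{theorem}

The statement in \cite{JM} assumes $k \geq 1$; we include the case $k = 0$ of Mann and Rivas because it needs no separate argument.
The excluded groups have only finitely many circular orders \cite{CMR}.

For left orders there is a simple sufficient condition for isolation: the positive cone is finitely generated as a semigroup.
Such cones were found on braid groups by Dubrovina and Dubrovin \cite{DD}, on torus knot groups and related amalgams by Navas \cite{Nav}, Ito \cite{Ito1, Ito2} and Dehornoy \cite{Deh}, and on $F_{2n} \times \ZZ$ by Su \cite{Su1, Su2}.
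Our method gives the following strengthening of \cite[Theorem 1.2]{JM}, which asserts the existence of such a sequence of isolated left orders without the finite generation.

\begin{theorem}\label{thm:main_left}
  Under the assumptions of Theorem \ref{thm:main}, the group
  \[
    \hG = \langle e_1, \ldots, e_k, h_1, \ldots, h_{2n}, z \mid z \text{ is central},\ e_i^{m_i} = z \ (1 \leq i \leq k) \rangle
  \]
  has an infinite sequence of left orders with finitely generated positive cones, none of which is an automorphic image of another.
  In particular, these orders are isolated.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{JM} uses a Fuchsian representation of $G$, an explicit free basis and ping-pong domains for a subgroup of index $m_1 \cdots m_k$, the theory of dynamical realizations from \cite{MR}, and Dirichlet's theorem on primes.
We need none of these.
We let $\hG$ act on the line by piecewise affine maps, and one induction on word length shows that the resulting positive cone is finitely generated.
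This property passes to an infinite family of finite index subgroups isomorphic to $\hG$, and it forces the induced circular orders on $G = \hG/\langle z \rangle$ to be isolated.
The only outside facts used are the elementary correspondence between circular orders and ordered central extensions, and the normal form and conjugacy theorems for free products.

\section{Preliminaries}\label{sec:prel}

\subsection{Circular orders}

\begin{definition}
  A \emph{circular order} on a group $\GG$ is a map $c \colon \GG^3 \to \{0, \pm 1\}$ that is invariant under left multiplication, vanishes exactly on the triples with a repeated entry, and satisfies
  \[
    c(g_2, g_3, g_4) - c(g_1, g_3, g_4) + c(g_1, g_2, g_4) - c(g_1, g_2, g_3) = 0.
  \]
\end{definition}

We give $CO(\GG)$ the topology of pointwise convergence.
The \emph{automorphic images} of $c$ are the orders $c_\phi = c \circ (\phi \times \phi \times \phi)$, where $\phi$ is an automorphism of $\GG$.

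Cutting $c$ at the identity gives a total order $\prec_c$ on $\GG$: its least element is $1$, and for $g, h \neq 1$ we have $g \prec_c h$ if and only if $c(1,g,h) = 1$.
By left invariance, $\prec_c$ determines $c$.
If $\GG \setminus \{1\}$ has a least element for $\prec_c$, we call it the \emph{successor of $1$} for $c$.
An automorphism $\phi$ carries the successor of $1$ for $c_\phi$ to the successor of $1$ for $c$.

\subsection{Left orders}

A \emph{left order} is a total order $<$ on $\GG$ that is invariant under left multiplication.
The space $LO(\GG)$ of left orders and automorphic images are defined as above.
The \emph{positive cone} of $<$ is $\{ g \mid g > 1 \}$, and we call it \emph{finitely generated} if it is so as a semigroup.
In that case $<$ is isolated, since it is the only left order for which the generators are positive (see \cite[Section 2.2.3]{DNR}).
An element $z > 1$ is \emph{cofinal} if every element lies between two powers of $z$.

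We recall two constructions of Zheleva \cite{Zhe}; see \cite[Constructions 2.6 and 2.7]{CMR}.

\begin{enumerate}
  \item[(A)] Let $z > 1$ be a central cofinal element of a left ordered group $\hGG$, and put $\GG = \hGG / \langle z \rangle$.
  Each $g \in \GG$ has a unique lift $\widehat{g}$ with $1 \leq \widehat{g} < z$.
  There is a circular order $c$ on $\GG$, called the \emph{induced order}, such that $g \prec_c h$ if and only if $\widehat{g} < \widehat{h}$.
  \item[(B)] Let $c$ be any circular order on a group $\GG$.
  Put $f_c(g,h) = 1$ if $gh \prec_c g$, and $f_c(g,h) = 0$ otherwise.
  The rule
  \[
    (p,g)(q,h) = (p + q + f_c(g,h),\, gh)
  \]
  makes the set $\ZZ \times \GG$ into a group $E_c$.
  The lexicographic order formed from the usual order of $\ZZ$ and $\prec_c$ is a left order on $E_c$.
\end{enumerate}

In the situation of (A), the inequalities $\widehat{g} \leq \widehat{g}\,\widehat{h} < z\widehat{g}$ give $\widehat{g}\,\widehat{h} = z^{f_c(g,h)}\,\widehat{gh}$.
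Thus $(p,g) \mapsto z^p\,\widehat{g}$ identifies $E_c$ with $\hGG$ as an ordered group.

\subsection{Relation to known constructions}

Several ingredients of our proof are adapted from earlier work.
The action in Subsection \ref{subsec:action} is a piecewise affine model of the usual side pairings for an orbifold with one boundary component, which are also the starting point of \cite{JM}.
The subgroups in Subsection \ref{subsec:many} are an algebraic substitute for the finite covers of the circle used in \cite{MR, Mat, JM}.
As in \cite{Mat, JM}, the resulting orders are distinguished by powers of the boundary element.

Lemma \ref{lem:subgroup} rests on Su's idea of applying Reidemeister--Schreier rewriting to a positive cone, with a transversal consisting of powers of one element \cite[Proposition 5.2]{Su1}, \cite[Lemma 2.2]{Su2}.
Su checks the positivity of the Schreier generators by computation in specific groups; here it follows from a monotonicity argument.
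Finally, Lemma \ref{lem:isolation} is a partial converse to \cite[Proposition 5.4]{MR}, which produces isolated left orders from isolated circular orders.
For the braid group $B_3$, Matsumoto \cite{Mat} proved the more precise statement that $LO(B_3)$ is homeomorphic to $CO(\PSL(2,\ZZ))$.

\section{Isolated circular orders}\label{sec:circular}

Let $G$ and $\hG$ be as in the introduction, so that $G = \hG/\langle z \rangle$.
With $[g,h] = ghg^{-1}h^{-1}$, we set
\[
  a = z^{1-k-2n}\, e_1 \cdots e_k\, [h_1,h_2] \cdots [h_{2n-1},h_{2n}] \in \hG,
\]
and we denote the image of $a$ in $G$ by $\alpha$.

\subsection{Construction of an action}\label{subsec:action}

Put $N = k + 4n$ and $L = N+1$.
We define elements $s_1, \ldots, s_N$ of $\hG$ and an involution $j \mapsto j'$ of $\{1, \ldots, N\}$.
For $j \leq k$, let $s_j = e_j$ and $j' = j$.
The other indices fall into $n$ blocks $\{b, b+1, b+2, b+3\}$, where $b = k + 4i - 3$ and $1 \leq i \leq n$.
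On such a block the involution exchanges $b$ with $b+2$ and $b+1$ with $b+3$, and
\[
  s_b = h_{2i-1}, \qquad s_{b+1} = z h_{2i}^{-1}, \qquad s_{b+2} = z h_{2i-1}^{-1}, \qquad s_{b+3} = h_{2i}.
\]
Then $\hG$ is generated by the $s_j$ and the central element $z$, with defining relations
\begin{equation}\label{eq:relations}
  s_j^{m_j} = z \quad (j \leq k), \qquad s_j s_{j'} = z \quad (j > k).
\end{equation}
To treat the two kinds of indices together, we put $m_j = 2$ for $j > k$.

A \emph{letter of index $j$} is a power $s_j^t$ with $1 \leq t < m_j$.
A word in the letters is \emph{reduced} if no letter of index $j$ is immediately followed by one of index $j'$.
By \eqref{eq:relations}, every element of $\hG$ can be written as $z^p w$ with $p \in \ZZ$ and $w$ a reduced word, possibly empty.

For $l \in \ZZ$, let $I_l = [l, l+1]$ and $J_l = [l+1, l+L]$.

\begin{lemma}\label{lem:action}
  There is an action of $\hG$ on $\RR$ by increasing homeomorphisms such that $z(x) = x + L$ and, for $1 \leq j \leq N$, the intervals
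  \[
    s_j J_{j'},\ s_j^2 J_{j'},\ \ldots,\ s_j^{m_j - 1} J_{j'}
  \]
  subdivide $I_{j+L}$ from left to right.
\end{lemma}

\begin{proof}
  For $j \leq k$, cut $I_j$ into $m_j - 1$ equal pieces.
  These pieces, the interval $J_j$, and their translates by $L\ZZ$ subdivide $\RR$, with $m_j$ intervals in each period.
  Let $s_j$ map each of these intervals affinely onto the next one.
  Then $s_j$ commutes with $z$, and $s_j^{m_j} = z$.

  For $j > k$, let $s_j$ be the increasing homeomorphism that commutes with $z$ and maps $I_{j'}$ and $J_{j'}$ affinely onto $J_j$ and $I_{j+L}$, respectively.
  Then $s_j s_{j'}$ maps $I_j$ and $J_j$ affinely onto their translates by $L$, so $s_j s_{j'} = z$.
  In both cases $I_{j+L}$ is subdivided as required.
\end{proof}

\begin{lemma}\label{lem:orbit}
  The orbit of $0$ contains $\ZZ$, and $a(0) = 1$.
\end{lemma}

\begin{proof}
  Comparing left endpoints in Lemma \ref{lem:action}, we see that $z^{-1}s_j$ sends $j'+1$ to $j$.
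  Put $j_1 = 1$ and $j_{r+1} = j_r' + 1$.
  This sequence runs through $1, \ldots, k$, then through each block in the order $b, b+3, b+2, b+1$, and arrives at $j_{N+1} = L = z(0)$.
  Hence $1, \ldots, L$ lie in the orbit of $0$, and so do all integers.
  Moreover, $(z^{-1}s_{j_1}) \cdots (z^{-1}s_{j_N})\, z$ sends $0$ to $1$.
  This product equals $a$, because $s_b s_{b+3} s_{b+2} s_{b+1} = z^2 [h_{2i-1}, h_{2i}]$.
\end{proof}

\subsection{A finitely generated positive cone}

A \emph{tile} is an interval $gI_l$ with $g \in \hG$ and $l \in \ZZ$.
We say that a compact interval is \emph{tiled} if it is a point or can be subdivided into finitely many tiles.
Every interval with integer endpoints is tiled, and the action of $\hG$ preserves this property.

\begin{lemma}\label{lem:tiling}
  Let $g = z^p w$ with $w$ reduced.
  Let $j$ be the index of the first letter of $w$, with $j = 0$ if $w$ is empty.
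  Then there is an integer $l \equiv j \pmod L$ such that $gI_0 \subset I_l$ and $[l, g(0)]$ is tiled.
\end{lemma}

\begin{proof}
  The assertion does not depend on $p$, and it is clear if $w$ is empty.
  Let $w = s_j^t v$, and assume the assertion for $v$.
  The word $v$ does not begin with a letter of index $j'$, while $J_{j'}$ contains an interval $I_l$ for every residue $l \not\equiv j' \pmod L$.
  Hence there are $u \in \langle z \rangle v$ and $l \in \ZZ$ such that $uI_0 \subset I_l \subset J_{j'}$ and $[l, u(0)]$ is tiled.
  It follows that $[j'+1, u(0)]$ is tiled.

  We may take $g = s_j^t u$.
  By Lemma \ref{lem:action} we have $gI_0 \subset s_j^t J_{j'} \subset I_{j+L}$, and $[j+L, g(0)]$ is the concatenation of the tiled intervals
  \[
    s_j J_{j'},\ \ldots,\ s_j^{t-1} J_{j'},\ s_j^t [j'+1, u(0)]. \qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:cone}
  Declaring $g < h$ when $g(0) < h(0)$ defines a left order on $\hG$.
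  For this order, $z$ is positive and cofinal, $a$ is the least positive element, and the positive cone is finitely generated.
\end{proposition}

\begin{proof}
  In Lemma \ref{lem:tiling} we have $l \leq g(0) < l+1$.
  So if $0 \leq g(0) < 1$, then $l = 0$, the word $w$ is empty, and $g = 1$.
  Thus the stabilizer of $0$ is trivial and $<$ is a left order.
  Since $a(0) = 1$, it also follows that $a$ is the least positive element.
  The claim about $z$ is clear.

  For $l \in \ZZ$, let $g_l$ be the element with $g_l(0) = l$, which exists by Lemma \ref{lem:orbit}.
  The set $Y = \{ g_l^{-1} g_{l+1} \mid l \in \ZZ \}$ consists of positive elements, and it is finite because $g_{l+L} = z g_l$.
  Every tile has the form $[v(0), vy(0)]$ with $v \in \hG$ and $y \in Y$: for the tile $uI_l$, take $v = ug_l$.
  If $g > 1$, then $[0, g(0)]$ is tiled by Lemma \ref{lem:tiling}.
  As the stabilizer of $0$ is trivial, reading its tiles from left to right expresses $g$ as a product of elements of $Y$.
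\end{proof}

\begin{example}
  For $G = \ZZ_2 \ast \ZZ_3$ we have $\hG \cong B_3$ and $Y = \{ a, e_2^2 a, e_2^2 \}$.
  Since $a e_2^2 a = e_2$, the cone is generated by $a$ and $e_2$.
  This is the cone of Dubrovina and Dubrovin \cite{DD}.
\end{example}

\subsection{Isolation of induced orders}

\begin{lemma}\label{lem:isolation}
  Let $\hGG$ be a finitely presented group with a left order whose positive cone is finitely generated, and let $z > 1$ be central and cofinal.
  Then the induced circular order $c$ on $\GG = \hGG/\langle z \rangle$ is isolated.
\end{lemma}

\begin{proof}
  Identify $\hGG$ with $E_c$, so that $z = (1,1) \in \ZZ \times \GG$.
  Let $Y$ be a finite generating set of the positive cone.
  It generates $E_c$ as a group.
  Fix finitely many defining relators in $Y$, and a word in $Y$ representing $z$.

  The groups $E_{c'}$, for $c' \in CO(\GG)$, have the same underlying set and the same set of positive elements, namely all $(p,g) \neq (0,1)$ with $p \geq 0$.
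  The value in $E_{c'}$ of a fixed word in $Y^{\pm 1}$ depends only on the values of $c'$ at a fixed finite set of triples.
  Hence, for all $c'$ in a neighborhood of $c$, the inclusion $Y \subset E_{c'}$ extends to a homomorphism $\iota \colon E_c \to E_{c'}$ with $\iota(z) = z$.

  The map $\iota$ preserves the second coordinate, because it does so on $Y$.
  It is strictly increasing, because $Y$ is positive in $E_{c'}$ and generates the positive cone of $E_c$.
  It therefore maps $\{ g \mid 1 \leq g < z \} = \{0\} \times \GG$ into itself, and so it fixes this set pointwise.
  Thus $\prec_c$ and $\prec_{c'}$ coincide, and $c' = c$.
\end{proof}

Together with Proposition \ref{prop:cone}, this already gives one isolated circular order on $G$.

\subsection{Infinitely many isolated orders on $G$}\label{subsec:many}

The further orders come from restriction to subgroups.

\begin{lemma}\label{lem:subgroup}
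  Let $\GG$ be a left ordered group with a finitely generated positive cone and a least positive element $a$.
  Let $H$ be a normal subgroup of finite index $d$ such that $aH$ generates $\GG/H$.
  Then the positive cone of $H$ is finitely generated, and its least element is $a^d$.
\end{lemma}

\begin{proof}
  For every $g \in \GG$, the element immediately after $g$ is $ga$.
  This gives the last assertion.
  It also shows that, if we write $g = \lfloor g \rfloor a^i$ with $\lfloor g \rfloor \in H$ and $0 \leq i < d$, then $\lfloor g \rfloor$ is the largest element of $H$ not exceeding $g$.
  In particular, $g \mapsto \lfloor g \rfloor$ is nondecreasing.

  Let $Y$ be a finite generating set of the positive cone of $\GG$.
  Write a positive element $h \in H$ as $y_1 \cdots y_r$ with $y_i \in Y$, and put $v_i = \lfloor y_1 \cdots y_i \rfloor$.
  Then $1 = v_0 \leq v_1 \leq \cdots \leq v_r = h$.
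  Each $v_{i-1}^{-1} v_i$ has the form $a^p y a^{-q}$ with $y \in Y$ and $0 \leq p, q < d$.
  So the finitely many positive elements of $H$ of this form generate its positive cone.
\end{proof}

Put $M = m_1 \cdots m_k$, and define a homomorphism $\psi \colon \hG \to \ZZ$ by $\psi(z) = M$, $\psi(e_i) = M/m_i$ and $\psi(h_i) = 0$.
The integer
\[
  K = -\psi(a) = M \left( 2n - 1 + \sum_{i=1}^{k} \Bigl( 1 - \frac{1}{m_i} \Bigr) \right)
\]
is positive.
This is clear if $n \geq 1$.
If $n = 0$, then $k \geq 2$, and the sum exceeds $1$ because $G$ is not $\ZZ_2 \ast \ZZ_2$.

\begin{proposition}\label{prop:family}
  Let $d = 1 + qMK$ with $q \in \ZZ_{\geq 0}$.
  There is a left order $<_d$ on $\hG$ for which the positive cone is finitely generated, $z$ is positive and cofinal, and the least positive element is a lift of $\alpha^d$.
\end{proposition}

\begin{proof}
  Let $H_d = \psi^{-1}(d\ZZ)$.
  Since $\psi(a) = -K$ is prime to $d$, the quotient $\hG/H_d$ has order $d$ and is generated by the image of $a$.
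  By Proposition \ref{prop:cone} and Lemma \ref{lem:subgroup}, the restriction of $<$ to $H_d$ has a finitely generated positive cone with least element $a^d$.

  As $z$ is central, the formula $\theta(g) = g z^{qK\psi(g)}$ defines an endomorphism of $\hG$.
  It satisfies $\theta(z) = z^d$ and $\psi \circ \theta = d\psi$, and it induces the identity on $G$.
  It is an isomorphism onto $H_d$, with inverse $h \mapsto h z^{-qK\psi(h)/d}$.
  The order defined by $g <_d h \iff \theta(g) < \theta(h)$ has the required properties.
\end{proof}

In the free product of the cyclic groups $\langle e_i \rangle$ and $\langle h_i \rangle$, the element
$\alpha = e_1 \cdots e_k [h_1,h_2] \cdots [h_{2n-1},h_{2n}]$
is cyclically reduced and has $N \geq 2$ syllables, all distinct.
In particular, it has infinite order.

\begin{lemma}\label{lem:powers}
  If an automorphism $\phi$ of $G$ sends $\alpha^d$ to $\alpha^{d'}$, where $d, d' \geq 1$, then $d = d'$.
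\end{lemma}

\begin{proof}
  We use the conjugacy theorem for free products \cite[Chapter IV, Theorem 1.4]{LS}: every element is conjugate to a cyclically reduced one, and conjugate cyclically reduced elements have the same length and are cyclic permutations of each other when that length is at least two.

  Let $w$ be a cyclically reduced conjugate of $\phi(\alpha)$.
  Since $w^d$ is conjugate to $\alpha^{d'}$, the length of $w$ is at least two, and $w^d$ is a cyclic permutation of $\alpha^{d'}$.
  The first syllable of $\alpha$ occurs $d'$ times in $\alpha^{d'}$, and a multiple of $d$ times in $w^d$.
  Hence $d$ divides $d'$.
  The same argument applied to $\phi^{-1}$ shows that $d'$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For each of the infinitely many $d$ in Proposition \ref{prop:family}, let $c_d$ be the circular order on $G$ induced by $<_d$.
  It is isolated by Lemma \ref{lem:isolation}.
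  The least positive element for $<_d$ is a lift of $\alpha^d \neq 1$, so it lies strictly between $1$ and $z$.
  Thus $\alpha^d$ is the successor of $1$ for $c_d$.
  If $c_d = (c_{d'})_\phi$ for an automorphism $\phi$, then $\phi(\alpha^d) = \alpha^{d'}$, and Lemma \ref{lem:powers} gives $d = d'$.
\end{proof}

\section{Isolated left orders}\label{sec:left}

The left orders that we need have already been constructed, and it remains to distinguish them.

\begin{proof}[Proof of Theorem \ref{thm:main_left}]
  The orders $<_d$ of Proposition \ref{prop:family} have finitely generated positive cones, and so they are isolated.
  Suppose that an automorphism $\hphi$ of $\hG$ carries $<_d$ to $<_{d'}$.
  The free product $G$ has trivial center, so $\langle z \rangle$ is the center of $\hG$, and $\hphi$ induces an automorphism $\phi$ of $G$.
  Since $\hphi$ sends the least positive element for $<_d$ to the one for $<_{d'}$, we have $\phi(\alpha^d) = \alpha^{d'}$.
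  Lemma \ref{lem:powers} gives $d = d'$.
\end{proof}

\end{document}
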